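\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\reg}{\mathrm{reg}}

\title{\Large\textsc{The Hasse principle for zero-cycles on linear sections\\ of quaternionic projective spaces}}
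\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a quaternion algebra over a number field. We prove the local-global conjecture for zero-cycles on every smooth variety defined by $r\leqslant 2n-3$ hermitian forms in $n$ variables over $D$. These varieties are linear sections of twisted Grassmannians $\Gr(2,2n)$, and they are Fano exactly when $r\leqslant 2n-1$. The result is unconditional. The proof combines an explicit degeneration of conics with Salberger's method for zero-cycles on conic bundles.
\end{abstract}

\section*{Introduction}

A smooth projective variety over a number field $k$ satisfies the \emph{Hasse principle for zero-cycles} if it has a zero-cycle of degree $1$ as soon as it has one over every completion $k_v$. The principle can fail because of the Brauer-Manin obstruction. Colliot-Th\'el\`ene and Sansuc \cite{CTS}, Kato and Saito \cite{KS} and Colliot-Th\'el\`ene \cite{CT95} conjectured that there is no other obstruction, and that the Brauer group also decides which families of local zero-cycles come from a global one. The combined statement is called conjecture (E). It is known for conic bundles over the line by Salberger \cite{S88}, for homogeneous spaces of linear groups \cite{L,HW20}, and for fibrations into such spaces over a projective space by Harpaz and Wittenberg \cite{HW}. It is open for geometrically rational varieties in general.

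Systems of quadratic forms are a natural test case. For $r$ forms in $N$ variables the Fano range is $N>2r$, and for large $r$ the known results are far from it. For smooth intersections, the theorems of Birch \cite{B} and Skinner \cite{Sk} require $N$ of order $2r^2$, and that of Rydin Myerson \cite{RM} over $\bbQ$ requires $N\geqslant 9r$. Even square-root cancellation on the minor arcs would only reach $N>4r$. We consider the systems that come from hermitian forms $h_1,\dots,h_r$ on $D^n$, where $D$ is a quaternion algebra, so that $N=4n$. The lines $xD\subset D^n$ are parametrized by a twisted form $G$ of the Grassmannian $\Gr(2,2n)$, the quaternionic projective space. The equations
\[
h_1(x,x)=\dots=h_r(x,x)=0
\]
define a linear section $X$ of $G$, and every linear section arises in this way. A smooth section of codimension $r$ is Fano if and only if $r\leqslant 2n-1$. We prove conjecture (E) for $r\leqslant 2n-3$, that is, for $N\geqslant 2r+6$. The following statement is Theorem~\ref{main} below.

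\begin{theorem*}
Let $D$ be a quaternion algebra over a number field $k$, and let $X\subset G$ be a smooth linear section of codimension $r\leqslant 2n-3$. Then every family of classes $z_v\in CH_0(X_{k_v})$ whose degree is independent of $v$ comes from $CH_0(X)$. In particular, $X$ satisfies the Hasse principle for zero-cycles and conjecture $\mathrm{(E)}$.
\end{theorem*}

For instance, such a system over Hamilton's quaternions over $\bbQ$ has a nontrivial zero over a number field of odd degree if it has one over $\mathbb R$ and one over $\bbQ_2$. Theorem~\ref{points} gives a version without the smoothness hypothesis. We do not prove the Hasse principle for rational points, and the two Fano cases $r=2n-2$ and $r=2n-1$ remain open.

The variety $X$ contains images of the conic $C$ attached to $D$. For intersections of two quadrics, Salberger \cite{S93} showed that a single conic is enough to apply the fibration method, because it gives a conic bundle structure. We know of no such structure on $X$ for large $r$. We use instead the universal conic over a space $T$ of maps from varying conics to $X$. The arithmetic of $T$ is unknown, and conic bundles over curves of positive genus are usually treated assuming that a Tate-Shafarevich group is finite \cite{CT00,W}. In those works, however, the hypothesis serves to produce a suitable global zero-cycle on the base. Here we can produce one by hand.

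This is done in Section 2. Certain maps $C\to X$ are given by bilinear equations, so they satisfy weak approximation. At each place where $D$ ramifies, they degenerate to a pair of conjugate curves through a point close to a prescribed local point of $X$. We obtain a rational point of $T$ that lies near the divisor of singular conics at all these places (Proposition~\ref{conics}). In Section 3 we move this point across the divisor by a rational equivalence, and reach a zero-cycle of odd degree over which the conic splits (Proposition~\ref{crossing}). That step adapts Salberger's method \cite{S88}, with strong approximation in place of Dirichlet's theorem as in \cite{HW}. The use of conjugate free curves through a local point goes back to Koll\'ar \cite{K99}.

\subsection*{Conventions}
\begin{itemize}
\item $k$ is a number field, $\bar k$ an algebraic closure and $k_v$ the completion at a place $v$;
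\item $D=E\oplus jE$ is a quaternion division algebra over $k$, where $E=k(\sqrt a)\subset\bar k$, $j^2=b\in k^*$ and $je=\bar ej$ for $e\in E$ (for a split algebra the theorem follows from Lemma~\ref{chow}(i));
\item $S$ is the set of places where $D$ ramifies; it is nonempty of even cardinality, and $E_v=E\otimes_k k_v$ is a field for $v\in S$;
\item an element of a $k$-algebra $L$ is a \emph{norm} if it equals $N(y)=y\bar y$ for some $y\in(E\otimes_kL)^*$;
\item $n\geqslant2$ and $0\leqslant r\leqslant 2n-3$ are integers.
\end{itemize}

\section{Preliminaries}

\subsection*{Local-global principles}

Let $X$ be a smooth projective geometrically integral $k$-variety. Put $CH_0(X_{k_v})'=CH_0(X_{k_v})$ if $v$ is finite. If $v$ is archimedean, let $CH_0(X_{k_v})'$ be the quotient of $CH_0(X_{k_v})$ by the norms from $\bar k_v$. Write $\widehat M=\varprojlim M/mM$. The Brauer-Manin pairing gives a complex
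\begin{equation}\label{E}
\widehat{CH_0}(X)\longrightarrow\prod_v\widehat{CH_0}(X_{k_v})'\longrightarrow\Hom(\Br(X),\bbQ/\bbZ).
\end{equation}

\noindent\textbf{Conjecture (E).} The complex \eqref{E} is exact.

\medskip
We shall use three known results, taken from \cite[Lemma 1.8]{HW}, \cite[Theorem 1.3]{Ek} and \cite[Corollary 1.5]{K99} respectively.

\begin{lemma}\label{strong}
The complement of a closed subset of codimension at least $2$ in an affine space over $k$ satisfies strong approximation off any given place.
\end{lemma}

\begin{theorem}[Hilbert, Ekedahl]\label{hilbert}
Let $Y\to\bbA^m_k$ be a dominant generically finite morphism with $Y$ integral. The $k$-points of $\bbA^m$ whose fibre is the spectrum of a field are dense in $\prod_{v\in S}\bbA^m(k_v)$.
\end{theorem}

\begin{theorem}[Koll\'ar]\label{open}
On a smooth projective rationally connected variety over $k_v$, the $R$-equivalence classes of rational points are open.
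\end{theorem}

\subsection*{Quaternionic hermitian forms}

We view the right $D$-module $V=D^n$ as an $E$-vector space of dimension $2n$. The map $J\colon x\mapsto xj$ is semilinear and $J^2=b$. The formula
\[
\iota(x\wedge y)=-b^{-1}Jx\wedge Jy
\]
defines a semilinear involution of $\Lambda^2_EV$. Its fixed space $\Omega$ is a $k$-form of $\Lambda^2_EV$ and contains $x\wedge Jx$ for all $x\in V$. The Grassmannian $\Gr(2,V)$ descends to a variety $G\subset\bbP(\Omega)$, a generalized Severi-Brauer variety of $M_n(D)$. If a field $F\supset k$ splits $D$, then $G_F$ is $\Gr(2,2n)$ in its Pl\"ucker embedding. Otherwise the $F$-points of $G$ are the planes $xD_F=\langle x,Jx\rangle$ with $0\neq x\in V\otimes_kF$.

Let $h$ be a form on $V$ that is hermitian for the canonical involution of $D$. Write $h=h'+j\omega$ with $h'$ and $\omega$ taking values in $E$. Then $\omega$ is $E$-bilinear and alternating. The identity $h(x,yj)=h(x,y)j$ gives $\omega(x,Jy)=\overline{h'(x,y)}$ and $h'(x,Jy)=b\,\overline{\omega(x,y)}$. Hence
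\[
\omega(x,Jx)=h(x,x),\qquad \omega(Jx,Jy)=-b\,\overline{\omega(x,y)}.
\]
Thus $\omega$ restricts to a $k$-linear form on $\Omega$. The map $h\mapsto\omega$ is injective, and both spaces have dimension $2n^2-n$. It therefore identifies hermitian forms with linear forms on $\Omega$.

From now on we fix hermitian forms $h_1,\dots,h_r$, with associated alternating forms $\omega_1,\dots,\omega_r$, and put
\[
X=G\cap\{\omega_1=\dots=\omega_r=0\}.
\]
The points of $X(\bar k)$ are the planes in $\bar V=V\otimes_E\bar k$ that are isotropic for every $\omega_i$. When we say that $X$ is \emph{smooth}, we mean smooth of codimension $r$ in $G$. For $\lambda\in\bar k^r$ write $\omega_\lambda=\sum\lambda_i\omega_i$. The differential of $\omega_\lambda|_G$ vanishes at $\Pi\in X(\bar k)$ if and only if $\Pi\subset\ker\omega_\lambda$.

\subsection*{Regular points}

\begin{definition}
A nonzero vector $u\in\bar V$ is \emph{regular} if the linear forms $\omega_i(u,\cdot)$ are independent. Let $X^\circ\subset X$ be the set of planes that contain a regular vector. Let $X^{\reg}\subset X^\circ$ be the set of planes all of whose nonzero vectors are regular.
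\end{definition}

Both sets are open. They are defined over $k$, because Galois acts on $G(\bar k)$ through semilinear automorphisms of $\bar V$ preserving the span of the $\omega_i$. We denote by $u^\perp$ the common kernel of the forms $\omega_i(u,\cdot)$. If $u$ is regular, then $\dim u^\perp=2n-r\geqslant3$. For a regular vector $u\in\Pi$ and $y\in u^\perp\setminus\Pi$, the planes lying between $\langle u\rangle$ and $\Pi+\langle y\rangle$ form a line $\ell(u,\Pi,y)\subset X^\circ_{\bar k}$.

\begin{lemma}\label{lines}
Suppose that $X^\circ$ is nonempty. Then it is smooth and geometrically integral, and the line $\ell(u,\Pi,y)$ is free for a general triple $(u,\Pi,y)$.
\end{lemma}

\begin{proof}
A regular vector lies in no $\ker\omega_\lambda$ with $\lambda\ne0$, so $X^\circ$ is smooth. Let $I$ be the variety of pairs $(\langle u\rangle,\Pi)$ with $u$ regular and $u\in\Pi\subset u^\perp$. It is a projective bundle over an open subset of $\bbP(\bar V)$, and it surjects onto $X^\circ_{\bar k}$. Hence $X^\circ$ is geometrically integral. The lines $\ell(u,\Pi,y)$ form an irreducible family covering $X^\circ_{\bar k}$. In characteristic zero the general member of such a family is free \cite[II.3.10]{K96}.
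\end{proof}

\begin{lemma}\label{dense}
If $X$ is smooth, then it is geometrically integral and $X^{\reg}$ is dense in $X$.
\end{lemma}

\begin{proof}
We work over $\bar k$. A linear section of $G$ of positive dimension is connected, so it suffices to show that $X^{\reg}\neq\varnothing$.

Let $\Lambda\subset\bbP^{r-1}$ be a smooth locally closed subvariety of dimension $s$ on which $\dim\ker\omega_\lambda$ has a constant value $\kappa>0$. Note that $\kappa$ is even. Fix $\lambda\in\Lambda$. If $\mu$ is tangent at $\lambda$ to the cone over $\Lambda$, then $\omega_\mu$ vanishes on $\ker\omega_\lambda$. To see this, differentiate $\omega_{\lambda(t)}(u(t),u')=0$, where $u(t)\in\ker\omega_{\lambda(t)}$ and $u'\in\ker\omega_\lambda$. So $X\cap\Gr(2,\ker\omega_\lambda)$ is cut out by $r-s-1$ hyperplanes. This intersection is empty because $X$ is smooth. Hence $r-s-1>2(\kappa-2)$, and therefore $s+\kappa-1\leqslant r-1$. It follows that
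\[
\dim\{(\lambda,\langle u\rangle)\in\bbP^{r-1}\times\bbP(\bar V):u\in\ker\omega_\lambda\}\leqslant r-1.
\]
For $c\geqslant1$, the points $\langle u\rangle$ at which the forms $\omega_i(u,\cdot)$ have rank $r-c$ thus form a set of dimension at most $r-c$. The points of $X$ containing such a vector $u$ form the space $\bbP(u^\perp/u)$, of dimension $2n-r+c-2$. So $\dim(X\setminus X^{\reg})\leqslant2n-2$, whereas $\dim X=4n-4-r\geqslant 2n-1$.
\end{proof}

\subsection*{Splitting fields}

\begin{lemma}\label{chow}
Suppose that $X$ is smooth. There is a class $\eta\in CH_0(X)$ of degree $2$ such that the following hold for every field $F\supset k$.
\begin{itemize}
\item[(i)] If $F$ splits $D$, then $X_F$ is stably rational, and $\deg\colon CH_0(X_F)\to\bbZ$ is an isomorphism.
\item[(ii)] If $F$ does not split $D$, then $\bbZ\eta\subset CH_0(X_F)$ contains $2CH_0(X_F)$ and the class of every closed point whose residue field splits $D$.
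\end{itemize}
\end{lemma}

\begin{proof}
(i) The variety $I$ of Lemma~\ref{lines} is then defined over $F$. It is nonempty by Lemma~\ref{dense}, it is rational, and it is birational to $X_F\times\bbP^1$.

(ii) Let $C$ be the conic attached to $D$. By (i), $X$ has a point over $k(C)$, so there is a morphism $\gamma\colon C\to X$. Let $\eta$ be the push-forward of a point of degree $2$. Let $x$ be a closed point of $X_F$ whose residue field $L$ splits $D$. By (i), the corresponding $L$-point of $X$ is rationally equivalent to a point of $\gamma(C(L))$. Hence $[x]\in\gamma_*CH_0(C_F)=\bbZ\eta$. Finally, twice any class is a norm from $E\otimes_kF$, and this field splits $D$.
\end{proof}

\section{The construction of conics}

In this section $X$ may be singular. We only assume that $X^{\reg}\ne\varnothing$.

\subsection*{The space of conics}

Consider the family of conics
\[
\cC\subset\bbP^2\times\bbA^1,\qquad \cC_\tau\colon\ t_1^2-at_2^2=\tau t_0^2 .
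\]
Over $E$ the equation reads $pq=\tau t_0^2$, where $p=t_1+t_2\sqrt a$ and $q=t_1-t_2\sqrt a$. The fibre $C=\cC_b$ is the conic attached to $D$. The fibre $\cC_0$ is a pair of conjugate lines meeting at $(1:0:0)$. Let $H$ be the open subscheme of $\Hom_{\bbA^1}(\cC,X^\circ\times\bbA^1)$ consisting of the maps $\varphi\colon\cC_\tau\to X^\circ$ with $H^1(\cC_\tau,\varphi^*T_{X^\circ})=0$. The projection $\tau\colon H\to\bbA^1$ is smooth \cite[II.1.7]{K96}.

Regard $V$ as an affine space over $k$. Let $M\subset V\times V$ be the variety of pairs $(x,y)$ such that $x\wedge Jx$ defines a point of $X^{\reg}$ and $\omega_i(x,y)=0$ for all $i$. Over $\bar k$ the quantities $x,Jx,y,Jy$ become independent variables $u,u',y,y'\in\bar V$, and $M$ is given by
\[
\Pi=\langle u,u'\rangle\in X^{\reg},\qquad y\in u^\perp,\qquad y'\in u'^\perp .
\]
So $M_{\bar k}$ is a vector bundle over a $GL_2$-torsor over $X^{\reg}_{\bar k}$. In particular $M$ is smooth and geometrically integral. Let $M^\circ\subset M$ be the open set where $y,y'\notin\Pi$ and the lines $\ell(u,\Pi,y)$ and $\ell(u',\Pi,y')$ are both free. It is dense by Lemma~\ref{lines}.

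Put $d=r+1$. To $(x,y)\in M^\circ$ we attach the form
\begin{equation}\label{delta}
\delta(x,y)=t_0^d\;x\wedge Jx+p^d\;x\wedge y+q^d\;\iota(x\wedge y).
\end{equation}
As a form in $t_0,t_1,t_2$ it has coefficients in $\Omega$. On the two components of $\cC_0$ it equals $u\wedge(t_0^du'+p^dy)$ and $(t_0^du+b^{-1}q^dy')\wedge u'$. It therefore defines a map $\cC_0\to X^\circ$ which sends the node to $\langle x,Jx\rangle$ and maps the two components onto free lines. The pull-back of the tangent bundle is globally generated on each component, so its $H^1$ vanishes. We obtain a morphism $\delta\colon M^\circ\to H$.

Let $T$ be the connected component of $H$ containing $\delta(M^\circ)$, from which we remove the components of $\tau^{-1}(0)$ that do not contain $\delta(M^\circ)$. Then $T$ and $T_0=\tau^{-1}(0)\subset T$ are smooth, quasi-projective and connected. They are geometrically integral, since they receive a morphism from $M^\circ$. Moreover $\dim T\geqslant2$, since $\delta$ is not constant.

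\subsection*{The approximation of singular conics}

The space $T$ need not be rational, and its $k$-points need not be dense. The next proposition provides just the points that we need.

\begin{proposition}\label{conics}
For each $v\in S$ let $(x_v,y_v)\in M^\circ(k_v)$, and let $\mathscr U_v\subset T(k_v)$ be an open neighbourhood of $\delta(x_v,y_v)$. Then there is $\varphi\in T(k)$ that lies in every $\mathscr U_v$ and satisfies $\tau(\varphi)\in bN(E^*)$.
\end{proposition}

\begin{proof}
\emph{A bilinear family of maps.} The function $\zeta=p/t_0$ is a coordinate on $C_E\simeq\bbP^1_E$, and its conjugate is $b/\zeta$. Define semilinear involutions of $V[\zeta^{\pm1}]$ and $(\Lambda^2V)[\zeta^{\pm1}]$ by
\[
w^*(\zeta)=-\zeta^{-1}(Jw)(b/\zeta),\qquad\Phi^*(\zeta)=(\iota\Phi)(b/\zeta),
\]
where $J$ and $\iota$ act on the coefficients. The first one preserves the Laurent polynomials with exponents in $[-d,d-1]$. Let $W$ be the $k$-space of those that it fixes. The fixed elements of the second one with exponents in $[-d,d]$ form, after multiplication by $t_0^d$, the space $\Omega\otimes_kH^0(C,\cO(d))$. Here $\cO(d)$ is restricted from $\bbP^2$.

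For $x\in V$ put $u_x=\zeta x+Jx$. Since $(Ju_x)(b/\zeta)=b\zeta^{-1}u_x$, we have
\begin{equation}\label{star}
(u_x\wedge w)^*=u_x\wedge w^*.
\end{equation}
We thus get a $k$-bilinear map
\[
\mu\colon V\times W\to H^0(C,\cO(d))^r,\qquad\mu(x,w)=\big(\omega_i(u_x,w)\big)_i .
\]
If $\mu(x,w)=0$ and the section $u_x\wedge w$ vanishes nowhere on $C$, then this section defines a map $C\to X$. For $\varepsilon\in E^*$, we compose that map with the $k$-isomorphism
\begin{equation}\label{rescale}
\cC_{bN(\varepsilon)}\xrightarrow{\ \sim\ }C,\qquad(t_0,p,q)\mapsto(t_0,p/\varepsilon,q/\bar\varepsilon),
\end{equation}
and call the result $\varphi(x,w,\varepsilon)$. On the variety of triples with $\mu(x,w)=0$ and $N(\varepsilon)\neq 0$, it is a Zariski open condition that $\varphi(x,w,\varepsilon)$ be defined and lie in $T$. On this open set, $\varphi$ is a morphism to $T$.

\emph{The local degeneration.} Fix $v\in S$ and write $(x,y)=(x_v,y_v)$. The plane $\langle x,Jx\rangle$ belongs to $X^{\reg}$, so the forms $\omega_i(u_x,\cdot)$ define a surjection of vector bundles on $\bbP^1_{E_v}$:
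\[
0\to\mathcal K\to V\otimes_E\cO\to\cO_{\bbP^1}(1)^r\to0 .
\]
The kernel $\mathcal K$ has degree $-r$ and is a subbundle of a trivial bundle. Each of its line summands therefore has degree at least $-r=1-d$. This has two consequences.

First, $H^1(\mathcal K(2d-1))=0$. After extension of scalars to $E_v$, the map $\mu(x,\cdot)$ becomes $V\otimes H^0(\cO_{\bbP^1}(2d-1))\to H^0(\cO_{\bbP^1}(2d))^r$. Hence $\mu(x,\cdot)$ is surjective.

Second, $\mathcal K(d-1)$ is globally generated. The fibre of $\mathcal K$ at $\zeta=\infty$ is $x^\perp$, which contains $y$. So there is a polynomial $Y(\zeta)=y\zeta^{d-1}+\cdots$ with $\omega_i(u_x,Y)=0$ for all $i$. Write $u_x\wedge Y=\sum_{i=0}^dA_i\zeta^i$, so that $A_d=x\wedge y$. For $\varepsilon\in E_v^*$ put
\[
w_\varepsilon=w'+w'^*\in W\otimes_kk_v,\qquad\text{where }w'=-\tfrac12x+\varepsilon^dY .
\]
By \eqref{star},
\[
u_x\wedge w_\varepsilon=x\wedge Jx+\varepsilon^d\sum_{i=0}^dA_i\zeta^i+\bar\varepsilon^{\,d}\sum_{i=0}^d\iota(A_i)(b/\zeta)^i .
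\]
Every term is killed by $\omega_1,\dots,\omega_r$, so $\mu(x,w_\varepsilon)=0$. Under \eqref{rescale} the functions $\varepsilon\zeta$ and $\bar\varepsilon b/\zeta$ pull back to $p/t_0$ and $q/t_0$. The section above thus becomes
\[
t_0^d\;x\wedge Jx+\sum_{i=0}^d\Big(\varepsilon^{d-i}A_i\,p^i+\bar\varepsilon^{\,d-i}\iota(A_i)\,q^i\Big)t_0^{d-i}
\]
on $\cC_{bN(\varepsilon)}$. This expression is polynomial in $\varepsilon$ and $\bar\varepsilon$, and for $\varepsilon=0$ it is \eqref{delta}. It therefore defines a morphism to $T$ from a Zariski neighbourhood of $0$ in $R_{E_v/k_v}\bbA^1$. So we can fix a small $\varepsilon_v\ne0$ such that $\varphi(x_v,w_v,\varepsilon_v)\in\mathscr U_v$, where $w_v=w_{\varepsilon_v}$.

\emph{The global conic.} Choose $x\in V$ close to $x_v$ and $\varepsilon\in E^*$ close to $\varepsilon_v$ for all $v\in S$. Since $\mu(x_v,\cdot)$ is surjective, the kernel of $\mu(x,\cdot)$ contains a $k_v$-point close to $w_v$. By weak approximation in this $k$-vector space, it contains a $k$-point $w$ close to every $w_v$. Then $\varphi(x,w,\varepsilon)$ has the required properties.
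\end{proof}

\section{From conics to zero-cycles}

The conic given by Proposition~\ref{conics} has no point at the places of $S$. At these places, however, it is close to conics that do have points. The following statement, which does not involve $X$, takes advantage of this.

\begin{proposition}\label{crossing}
Let $T$ be a smooth quasi-projective geometrically integral $k$-variety of dimension $e\geqslant2$. Let $\tau\colon T\to\bbA^1$ be a smooth morphism such that $T_0=\tau^{-1}(0)$ is irreducible. For $v\in S$ let $\delta_v\in T_0(k_v)$, and let $\mathscr V_v\subset T(k_v)$ be an open neighbourhood of $\delta_v$. Then there are open neighbourhoods $\mathscr U_v$ of the $\delta_v$ with the following property.

Suppose that some $\varphi\in T(k)$ lies in every $\mathscr U_v$ and satisfies $\tau(\varphi)\in bN(E^*)$. Then there is a finite \'etale closed subscheme $P\subset T\setminus T_0$ such that
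\begin{itemize}
\item[(i)] $\tau|_P$ is a norm in $k[P]$;
\item[(ii)] for each $v\in S$, the scheme $P_{k_v}$ is the disjoint union of an $E_v$-scheme and of one point $\psi_v\in\mathscr V_v$ with $\tau(\psi_v)\in k_v^{*2}$.
\end{itemize}
\end{proposition}

We shall find $P$ on a curve through $\varphi$. The sets $\mathscr U_v$ must be chosen before $\varphi$, so the local construction has to be uniform in the curve.

Choose a smooth compactification $T\subset T^c\subset\bbP^s$ whose boundary is a divisor. Let $B$ be the reduced divisor $(T^c\setminus T)\cup T_0$. The function $\tau$ is invertible on $T^c\setminus B$. For a tuple $f$ of $e-1$ linear forms put
\[
\Gamma_f=T^c\cap\{f=0\},\qquad\Sigma_f=\Gamma_f\cap B .
\]
Call $f$ \emph{good} if $\Gamma_f$ is a smooth curve and $\Sigma_f$ is finite \'etale. This is a Zariski open condition, and it implies that $\Sigma_f$ has degree $\deg B$. Fix an integer $m\geqslant\max(2,\deg B)$. The value of a form of degree $2m$ at a point is well defined up to squares, so it makes sense to ask whether it is a norm.

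\subsection*{The local construction}

\begin{lemma}\label{normform}
Let $v$ be a place such that $E_v$ is a field. Let $f$ be a good tuple over $k_v$ and let $\theta\in\Gamma_f(k_v)$. There is a form $\sigma$ of degree $m$ over $E_v$, with a simple zero at $\theta$ on $\Gamma_f$, such that
\[
\dv(\sigma\bar\sigma|_{\Gamma_f})=2\theta+Q,
\]
where $Q$ is a finite \'etale $E_v$-scheme disjoint from $\Sigma_f\cup\{\theta\}$.
\end{lemma}

\begin{proof}
The forms of degree $m$ vanishing at $\theta$ generate $\cO_{\Gamma_f}(m)(-\theta)$. By Bertini's theorem, a general pair of them over $\bar k_v$ has residual divisors that are reduced, disjoint from each other and disjoint from $\Sigma_f\cup\{\theta\}$. The pairs $(\sigma,\bar\sigma)$ are the $k_v$-points of a Weil restriction of an affine space, so they are Zariski dense among all pairs. For a general such pair, $Q$ is isomorphic to the residual divisor of $\sigma$, which is an $E_v$-scheme.
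\end{proof}

Let $\mathcal I=\{(f,\varphi):\varphi\in\Gamma_f\}$. This is a vector bundle over $T^c$. The divisor $B$ is smooth at $\delta_v$. By Bertini's theorem we may therefore fix, for each $v\in S$, a good tuple $f_v$ over $k_v$ with $\delta_v\in\Gamma_{f_v}$.

\begin{lemma}\label{local}
Let $v\in S$. The point $(f_v,\delta_v)$ has an open neighbourhood $\mathscr W_v\subset\mathcal I(k_v)$ with the following property. Let $(f,\varphi)\in\mathscr W_v$ be such that $\tau(\varphi)$ is nonzero and is not a norm. Then $f$ is good, and there is a form $g$ of degree $2m$ over $k_v$ such that
\begin{itemize}
\item[(i)] $\dv(g|_{\Gamma_f})=\varphi+\psi+Q$ is reduced and disjoint from $\Sigma_f$, where $\psi\in\mathscr V_v$, $\tau(\psi)\in k_v^{*2}$ and $Q$ is an $E_v$-scheme;
\item[(ii)] the value of $g$ is a norm at every closed point of $\Sigma_f$ except exactly one, and that one is a $k_v$-point of $T_0$.
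\end{itemize}
\end{lemma}

\begin{proof}
Take $\sigma$ from Lemma~\ref{normform}, applied to $f_v$ and $\delta_v$. Choose linear forms $l_0,l_1$ such that $l_0(\delta_v)\ne0$ and $l_1/l_0$ is a local parameter of $\Gamma_{f_v}$ at $\delta_v$. We look for $g$ in the form
\[
g=\sigma\bar\sigma+\alpha_0l_0^{2m}+\alpha_1l_0^{2m-1}l_1 .
\]
The curve $\Gamma_{f_v}$ is transversal to $T_0$, so $(f,\tau)$ is a system of analytic coordinates on $\mathcal I(k_v)$ near $(f_v,\delta_v)$. Introduce two small parameters $\tau_1,\tau_2$. Weierstrass division gives
\[
g/l_0^{2m}=(\tau-\tau_1)(\tau-\tau_2)\,U+\rho_0+\rho_1\tau .
\]
Here $\rho_0,\rho_1$ are analytic functions of $(f,\alpha,\tau_1,\tau_2)$, and $U$ is an analytic function of these variables and of $\tau$.

Consider the base point, where $f=f_v$ and all other variables vanish. There $\rho_0=\rho_1=0$, and the matrix $\partial\rho/\partial\alpha$ is triangular and invertible. The value of $U$ there is the norm of the nonzero derivative $d(\sigma/l_0^m)/d\tau$. By the implicit function theorem, the equations $\rho_0=\rho_1=0$ determine $\alpha$ as an analytic function of $(f,\tau_1,\tau_2)$ that vanishes at the base point.

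Take $\tau_1=\tau(\varphi)$, and let $\tau_2$ be a small nonzero square. Then $\tau_1\neq\tau_2$, and $g$ has simple zeros at $\varphi$ and at the point $\psi$ of $\Gamma_f$ with coordinate $\tau_2$. At the point with coordinate $0$, which lies in $T_0$, the value of $g$ is $\tau_1\tau_2U$. Since the group of norms is open, $U$ is a norm near the base point, so this value is not a norm.

It remains to consider the other zeros of $\sigma\bar\sigma$ and the other points of $\Sigma_{f_v}$. These are \'etale, so they move continuously and keep their residue fields when $(f,g)$ is close to $(f_v,\sigma\bar\sigma)$. Counting degrees shows that we have found all the zeros of $g$ and all the points of $\Sigma_f$. At the other points of $\Sigma_{f_v}$ the value of $\sigma\bar\sigma$ is a norm, and this persists for $g$. So (i) and (ii) hold if $\mathscr W_v$ is small enough.
\end{proof}

\subsection*{The global construction}

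\begin{proof}[Proof of Proposition~\ref{crossing}]
Let $\mathscr U_v\subset T(k_v)$ be the image of $\mathscr W_v$. It is open because $\mathcal I\to T^c$ is a vector bundle. Let $\varphi$ be as in the statement.

\emph{The choice of the curve.} The tuples $f$ vanishing at $\varphi$ form an affine space $\bbA_\varphi$. Since $\varphi\notin T_0$, the variety $\{(f,\theta):f\in\bbA_\varphi,\ \theta\in\Gamma_f\cap T_0\}$ is a vector bundle over $T_0$. It is thus integral, and its projection to $\bbA_\varphi$ is dominant and generically finite. By Theorem~\ref{hilbert} there is $f\in\bbA_\varphi(k)$ such that $(f,\varphi)\in\mathscr W_v$ for all $v\in S$ and $\Gamma_f\cap T_0$ is a single closed point $\Delta$. Write $\Gamma=\Gamma_f$ and $\Sigma=\Sigma_f$.

For $v\in S$ the element $\tau(\varphi)$ is not a norm in $k_v$, so Lemma~\ref{local} gives a form $g_v$. The exceptional point of Lemma~\ref{local}(ii) is a place of $k(\Delta)$ with completion $k_v$. These places are even in number, and $a$ is not a square at any of them. By class field theory there is $\lambda\in k(\Delta)^*$ such that the quaternion algebra $(a,\lambda)$ ramifies exactly at these places. Extend $\lambda$ by $1$ to a unit of $k[\Sigma]$.

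\emph{An affine space of forms.} Choose a linear form $l$ over $k$ with no zero on $\Sigma$. Let $A$ be the $k$-variety of pairs $(g,y)$, where $g$ is a form of degree $2m$ and $y\in E\otimes_kk[\Sigma]$, subject to
\[
g(\varphi)=0,\qquad(g/l^{2m})|_\Sigma=\lambda N(y).
\]
The scheme $\Sigma\cup\{\varphi\}$ is \'etale of degree at most $2m+1$, so it imposes independent conditions on forms of degree $2m$. Hence $A$ is an affine space, and $y$ is part of a system of coordinates. Over $\bar k$ the element $y$ has one component for each homomorphism $E\otimes_kk[\Sigma]\to\bar k$. Let $Z\subset A$ be the closed set where at least two components vanish. It has codimension $2$. When $g|_\Gamma$ is nonzero, write $P(g)=\dv(g|_\Gamma)-\varphi$.

Choose a finite set of places $S'\supset S$, containing the archimedean ones, such that the following hold over the ring of $S'$-integers:
\begin{itemize}
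\item $E$ is unramified and the closure $\boldsymbol\Sigma$ of $\Sigma$ in $\bbP^s$ is \'etale;
\item $l$ and $\lambda$ are invertible on $\boldsymbol\Sigma$;
\item $\tau$ is invertible on $\boldsymbol\Gamma\setminus\boldsymbol\Sigma$, where $\boldsymbol\Gamma$ is the closure of $\Gamma$;
\item the coefficients of $g$ are polynomials with integral coefficients in the coordinates of $A$, and the coordinates of $y$ are taken in an integral basis.
\end{itemize}

\emph{The local conditions.} Let $v\in S'$ be such that $E_v$ is a field. Let $\mathscr A_v\subset A(k_v)$ be the set where $P(g)$ is \'etale and disjoint from $\Sigma$, and $\tau|_{P(g)}$ is a norm. If $v\in S$, we also require $P(g)$ to satisfy (ii). This set is open, and we claim that it is nonempty.

If $v\in S$, take $g=g_v$. The values of $g_v$ and $\lambda$ fail to be norms at the same point of $\Sigma_{k_v}$. Their quotient is therefore a norm, and a suitable $y$ exists. If $v\notin S$, take $g=\sigma\bar\sigma$ from Lemma~\ref{normform} with $\theta=\varphi$. Then $\lambda$ is a norm in $k_v[\Sigma]$, so again $y$ exists. Moreover $P(g)=\varphi+Q$, and $\tau(\varphi)$ is a norm in $k_v$ because $D$ splits at $v$. This proves the claim.

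Choose a place $v_0\notin S'$ that splits in $E$. By Lemma~\ref{strong} there is a $k$-point $(g,y)$ of $A\setminus Z$ that lies in every $\mathscr A_v$ and is an integral point of $A\setminus Z$ outside $S'\cup\{v_0\}$. Put $P=P(g)$. It is \'etale, lies in $\Gamma\setminus\Sigma\subset T\setminus T_0$ and satisfies (ii).

\emph{The norm condition.} By the Hasse norm theorem, it suffices to show that $\tau|_P$ is a norm over each $k_v$. This is clear if $v$ splits in $E$, and it holds by construction for the other places of $S'$. Let $v\notin S'$ be inert in $E$. At most one component of $y$ over $\bar k_v$ is a non-unit. The Galois group of $k_v$ permutes the components without fixed points, since $E$ does not embed in $k_v$. So all components are units, and $g$ is invertible on $\boldsymbol\Sigma$ above $v$. The closure of $P$ is therefore disjoint from $\boldsymbol\Sigma$ above $v$, and $\tau|_P$ is a unit there. As $E$ is unramified at $v$, this unit is a norm.
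\end{proof}

\subsection*{The conclusion}

We first state what has been proved for arbitrary forms $h_1,\dots,h_r$.

\begin{theorem}\label{points}
Let $X\subset G$ be defined by $r\leqslant2n-3$ hermitian forms. For each $v\in S$ let $\mathscr N_v$ be a nonempty open subset of $X^{\reg}(k_v)$. Then there are an \'etale $k$-algebra $L$ of odd degree and a point $x\in X(L)$ with the following property. For each $v\in S$, the algebra $L\otimes_kk_v$ is the product of $k_v$ and an $E_v$-algebra, and the $k_v$-component of $x$ lies in $\mathscr N_v$.
\end{theorem}

\begin{proof}
The map $M(k_v)\to X^{\reg}(k_v)$ is surjective. Since $M$ is smooth and geometrically integral, $M^\circ(k_v)$ is dense in $M(k_v)$. Choose $(x_v,y_v)\in M^\circ(k_v)$ with $\langle x_v,Jx_v\rangle\in\mathscr N_v$, and put $\delta_v=\delta(x_v,y_v)$. The map $\delta_v$ sends $(1:0:0)$ into $\mathscr N_v$. By continuity, $\delta_v$ has a neighbourhood $\mathscr V_v$ such that $\psi(1:c:0)\in\mathscr N_v$ whenever $\psi\in\mathscr V_v$ and $\tau(\psi)=c^2$.

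Take the neighbourhoods $\mathscr U_v$ of Proposition~\ref{crossing}. Proposition~\ref{conics} supplies the point $\varphi$, so we obtain a subscheme $P\subset T$. Put $L=k[P]$. Its degree is odd by (ii). The subscheme $P$ defines a morphism to $X$ from the conic $\cC_{\tau|_P}$ over $L$. By (i) this conic is isomorphic to $\bbP^1_L$. By weak approximation it has an $L$-point whose component above $\psi_v$ is close to $(1:\sqrt{\tau(\psi_v)}:0)$ for each $v\in S$. Let $x$ be its image.
\end{proof}

\begin{theorem}\label{main}
Let $X\subset G$ be a smooth linear section of codimension $r\leqslant2n-3$. Then every family of classes $z_v\in CH_0(X_{k_v})$ whose degree is independent of $v$ comes from $CH_0(X)$. In particular, $X$ satisfies the Hasse principle for zero-cycles and conjecture $\mathrm{(E)}$.
\end{theorem}

\begin{proof}
First let points $x_v\in X(k_v)$ be given for $v\in S$. By Lemma~\ref{dense} and Theorem~\ref{open}, there is a nonempty open set $\mathscr N_v\subset X^{\reg}(k_v)$ of points rationally equivalent to $x_v$. Theorem~\ref{points} and Lemma~\ref{chow}(ii) then give the following statement.
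\begin{itemize}
\item[$(*)$] There is a class of odd degree in $CH_0(X)$ that is congruent to $[x_v]$ modulo $\bbZ\eta$ at every place $v$ where $D$ ramifies.
\end{itemize}
The same holds over every finite extension of $k$. If the extension splits $D$, it follows from Lemma~\ref{chow}(i).

Now let $(z_v)$ be a family of constant degree $c$, and let $v\in S$. Every extension of $k_v$ of even degree splits $D$. By Lemma~\ref{chow}(ii) we can thus write
\[
z_v\equiv[x_{v,1}]+\dots+[x_{v,s_v}]\pmod{\bbZ\eta},
\]
where the $x_{v,i}$ are closed points of odd degree. Comparing degrees gives $s_v\equiv c\pmod2$. By weak approximation and Krasner's lemma, there is a field extension $K/k$ of large degree congruent to $c$ modulo $2$ with the following property: for each $v\in S$, the algebra $K\otimes_kk_v$ is the product of the fields $k_v(x_{v,i})$ and of fields of even degree. The ramified places of $D_K$ are then exactly those given by the factors $k_v(x_{v,i})$.

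Apply $(*)$ over $K$ to the corresponding local points, and let $z\in CH_0(X)$ be the norm of the resulting class. Then $\deg z\equiv c\pmod2$, and $z\equiv z_v\pmod{\bbZ\eta}$ for all $v\in S$. After adding a multiple of $\eta$ we may assume that $\deg z=c$. For $v\in S$, the difference $z-z_v$ lies in $\bbZ\eta$ and has degree zero, so it vanishes. For $v\notin S$ it vanishes by Lemma~\ref{chow}(i). This proves the first assertion, and the case $c=1$ gives the Hasse principle.

Finally, let $(z_v)$ be an element of the middle term of \eqref{E} that is orthogonal to $\Br(X)$. It is then orthogonal to $\Br(k)$. By global reciprocity, its components at finite places all have the same degree $c\in\widehat\bbZ$, and those at real places have degree $c$ modulo $2$. After subtracting an element of $\widehat\bbZ\eta$ we may assume that $c\in\{0,1\}$. By Lemma~\ref{chow}, each group $CH_0(X_{k_v})$ is the direct sum of $\bbZ$ and a group killed by $2$. So every $z_v$ is represented by a class of degree $c$ in $CH_0(X_{k_v})$, and the first assertion applies.
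\end{proof}

\appendix
\section{Appendix}

We show that the local conditions at finite places are not automatic, and explain where the bound on $r$ comes from.

\begin{example}
Let $n\leqslant r\leqslant2n-3$, and let $v\in S$ be a finite place with uniformizer $\pi$. Let $\cO_{D_v}$ be the maximal order of $D\otimes_kk_v$. For $1\leqslant i\leqslant n$, choose $h_i$ so that its matrix is congruent modulo $\pi\cO_{D_v}$ to that of the form $\Nrd(x_i)$. By Bertini's theorem we can choose $h_1,\dots,h_r$ in this way with $X$ smooth. If $F/k_v$ has odd degree, then $D_F$ is a division algebra. A nonzero vector of $D_F^n$ can be scaled so that it is integral and some coordinate $x_i$ is a unit. Then $h_i(x,x)$ is a unit. So $X$ has no zero-cycle of degree $1$ over $k_v$.
\end{example}

\begin{remark}
For $\Pi\in X(\bar k)$, the forms $\omega_i$ define a map of vector bundles $(\bar V/\Pi)\otimes\cO\to\cO(1)^r$ on the line $\bbP(\Pi)$. The plane $\Pi$ lies in $X^{\reg}$ exactly when this map is surjective. The source has rank $2n-2$ and degree $0$, so surjectivity is impossible for $r\geqslant2n-2$. The construction of Section 2 therefore does not reach the two remaining Fano cases.
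\end{remark}

\end{document}
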